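\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\stabCM}{\underline{\mathsf{CM}}^{\mathbb{Z}}}
\newcommand{\lotimes}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\susp}{\mathsf{susp}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

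\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Existence of tilting objects is undecidable]{The existence of tilting objects for finite dimensional $1$-Iwanaga-Gorenstein algebras is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimura, Minamoto and Yamaura asked whether the stable category $\stabCM A$ of graded Cohen-Macaulay modules over a finite dimensional Iwanaga-Gorenstein algebra $A$ has a tilting object. We show that this question is as hard as Hilbert's tenth problem. From an integer polynomial $f$ we construct a graded $1$-Iwanaga-Gorenstein algebra $A$, with $A_0$ semisimple, such that $\stabCM A$ has a tilting object if and only if $f$ has an integer zero. Hence no algorithm decides the existence of a tilting object, although all these categories have silting objects. It is also undecidable whether a smooth and proper dg algebra is derived equivalent to an ordinary algebra. The main tool is a necessary and sufficient condition for the existence of a tilting object over certain triangular dg algebras.
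\end{abstract}

\maketitle

\section{Introduction}

Let $A=\bigoplus_{i\geq0}A_i$ be a finite dimensional graded algebra. It is \emph{$d$-Iwanaga-Gorenstein} ($d$-IG) if it has self-injective dimension at most $d$ on both sides. In this case the finitely generated graded modules $Z$ with $\Ext_A^{>0}(Z,A)=0$, called \emph{Cohen-Macaulay}, form a Frobenius category. We denote its stable category by $\stabCM A$. A tilting object identifies $\stabCM A$ with the derived category of an algebra of finite global dimension \cite[Theorem 1.2]{KMY}. For this reason, much work on Cohen-Macaulay modules has gone into finding such objects; see the survey \cite{Iyama}. Of the two problems posed by Kimura, Minamoto and Yamaura, the following was left open.

\begin{problem}[{\cite[Problem 1.1(1)]{KMY}, cf.\ \cite[Problem 3.4]{Iyama}}]\label{problem}
Given a finite dimensional graded $d$-IG algebra $A$, determine whether $\stabCM A$ has a tilting object.
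\end{problem}

The condition $\gldim A_0<\infty$ is always necessary \cite{LZ}, and for $d=0$ it is sufficient \cite{Yamaura}. Suppose that $d=1$ and $\gldim A_0<\infty$. Then $V=\bigoplus_{i\geq1}A(i)_{\geq0}$ is a silting object \cite{LZ,KMY}. It is tilting if an invariant $g(A)$, read off from the injective resolution of $A$, is non-positive \cite[Theorem 1.6]{KMY}. Both papers give examples where $V$ is not tilting, but in the example of \cite{KMY} another object is. For Gorenstein rings of Krull dimension one, numerical criteria which are both necessary and sufficient were found in \cite{BIY,IKU}. One may therefore hope for such a criterion in the finite dimensional case.

\subsection{Main results}

\subsubsection{Undecidability}
We prove that no effective criterion exists, already for $d=1$.

\begin{theorem}\label{main}
There is an algorithm which assigns to each $f\in\ZZ[t_1,\dots,t_r]$ a finite dimensional graded $\QQ$-algebra $A_f$ with the following properties. Let $K$ be any field of characteristic zero, and put $A=K\otimes_\QQ A_f$.
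\begin{enumerate}[\rm(1)]
\item $A$ is $1$-IG, and $A_0$ is a product of copies of $K$.
\item $\stabCM A$ has a silting object and a full exceptional collection.
\item $\stabCM A$ has a tilting object if and only if $f$ has a zero in $\ZZ^r$.
\end{enumerate}
\end{theorem}

We combine this with the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}. In the next statement, algebras are given by rational structure constants.

\begin{corollary}\label{cor}
Fix a field $K$ of characteristic zero.
\begin{enumerate}[\rm(1)]
\item No algorithm decides, for a finite dimensional graded $1$-IG algebra $A$ with $A_0$ semisimple, whether $\stabCM A$ has a tilting object. This remains true if the number of simple $A$-modules is required to be a suitable fixed constant.
\item No algorithm decides whether a smooth, finite dimensional, non-positively graded dg algebra is derived equivalent to an ordinary algebra.
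\item If {\rm ZFC} is consistent, then there is an algebra $A$ as in Theorem \ref{main} such that $\stabCM A$ has no tilting object, but {\rm ZFC} does not prove this.
\end{enumerate}
\end{corollary}

In particular, no computable invariant such as $g(A)$ can detect the existence of a tilting object. By Yamaura's theorem, $d=1$ is the smallest dimension for which (1) can hold. Diophantine equations were encoded in Hilbert series of graded algebras by Anick \cite{Anick}. Our method is different, and we know of no earlier undecidability result for Problem \ref{problem}.

\subsubsection{A criterion for triangular dg algebras}
The difficulty in Theorem \ref{main} is to exclude \emph{all} tilting objects when $f$ has no zero, since there is no classification of them. The following theorem does this. It holds over any field.

Let $\Lambda$ be a finite dimensional algebra of finite global dimension, and let $\Phi$ be a bounded complex of finite dimensional $\Lambda$-bimodules. We call a tilting object $T\in\Db(\fmod\Lambda)$ \emph{$\Phi$-tilting} if
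\[
\Hom(T,T\lotimes_\Lambda\Phi[i])=0\qquad\text{for all }i\neq0.
\]
With $D=\Hom_K(-,K)$, define two complexes of bimodules and a dg algebra by
\begin{equation}\label{def-Gamma}
N=\Lambda\oplus D\Lambda\oplus\Phi\oplus D\Phi,\qquad M=\Lambda[-1]\oplus N,\qquad
\Gamma(\Lambda,\Phi)=\begin{pmatrix}\Lambda&0\\ M&\Lambda\end{pmatrix}.
\end{equation}

\begin{theorem}\label{criterion}
The category $\per\Gamma(\Lambda,\Phi)$ has a tilting object if and only if $\Db(\fmod\Lambda)$ has a $\Phi$-tilting object.
\end{theorem}

The ``if'' part is a universal extension, as in Hille and Perling \cite{HP}. For the converse, an arbitrary tilting object need not respect the triangular form. We use it to measure the degrees of iterates of the Serre functor, and we show that the limit of these degrees comes from a $\Phi$-tilting object.

\subsubsection{Diophantine equations}
The second ingredient shows that $\Phi$-tilting objects can encode arbitrary equations.

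\begin{theorem}\label{dioph}
There is an algorithm which assigns to each $f\in\ZZ[t_1,\dots,t_r]$ a pair $(\Lambda,\Phi)$ as above, defined over $\QQ$, with the following properties. The algebra $\Lambda$ is a product of copies of the tensor square of the Kronecker algebra. Over any field of characteristic zero, a $\Phi$-tilting object exists if and only if $f$ has a zero in $\ZZ^r$.
\end{theorem}

The integer variables are the twists of the standard tilting bundle on $\PP^1\times\PP^1$. Linear equations are imposed by rational curves, and squaring by an abelian surface. The characteristic is restricted only because we use a theorem of Kuleshov and Orlov \cite{KO}.

Section 2 collects the tools, including the passage from dg algebras to $1$-IG algebras. Theorem \ref{criterion} is proved in Section 3. The remaining statements are proved in Section 4.

\subsection{Conventions}
Modules are right modules, and differentials have degree $1$. For a dg algebra $\Gamma$, we write $\per\Gamma$ for its perfect derived category. An object $T$ of a triangulated category $\mathscr T$ is \emph{silting} (resp.\ \emph{tilting}) if $\thick T=\mathscr T$ and $\Hom(T,T[i])=0$ for all $i>0$ (resp.\ $i\neq0$). We write $\susp T$ for the smallest full subcategory containing $T$ which is closed under $[1]$, extensions and direct summands. Functors between derived categories of varieties are derived.

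\section{Preliminaries}

\subsection{Silting objects and suspended subcategories}

\begin{lemma}\label{silting}
Let $\mathscr T$ be a Krull-Schmidt triangulated category in which all the spaces $\bigoplus_i\Hom(Y,Z[i])$ are finite dimensional.
\begin{enumerate}[\rm(1)]
\item If $T$ is silting, then $\susp T=\{Z\mid\Hom(T,Z[i])=0\text{ for all }i>0\}$, and this subcategory is covariantly finite.
\item If $\thick X=\mathscr T$ and $\susp X$ is covariantly finite, then $\susp X=\susp T$ for some silting object $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) See \cite[Proposition 2.23]{AI}.

(2) Put $\cU=\susp X$. It is covariantly finite and closed under extensions, so $({}^\perp\cU,\cU)$ is a torsion pair by the dual of \cite[Proposition 2.3]{IY}. Since $\cU[1]\subset\cU$, it is a co-t-structure. For each $Z$ and $n\gg0$ we have $Z[n]\in\cU$ and $\Hom(Z,\cU[n])=0$, so the co-t-structure is bounded. Its coheart is therefore a silting subcategory whose suspended closure is $\cU$ \cite[Section 5]{MSSS}. Finitely many objects of the coheart generate $X$, so the coheart has an additive generator \cite[Proposition 2.20]{AI}.
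\end{proof}

\subsection{Realizing directed dg algebras by $1$-IG algebras}
We call a finite dimensional dg algebra $\Gamma$ \emph{directed} if there are orthogonal idempotent cycles $\varepsilon_1,\dots,\varepsilon_n$ of degree $0$, with sum $1$, such that $\Gamma=\Bbbk\oplus J$, where
\[
\Bbbk=\bigoplus_iK\varepsilon_i,\qquad J=\bigoplus_{i>j}\varepsilon_i\Gamma\varepsilon_j.
\]
The modules $\varepsilon_i\Gamma$ then form a full exceptional collection in $\per\Gamma$.

The next construction rests on the standard description of dg modules as graded modules over an algebra with the differential adjoined; see \cite{Keller,Pos}. For a path algebra with zero differential, it goes back to Ringel and Zhang \cite{RZ}.

\begin{proposition}\label{realize}
From a directed dg algebra $\Gamma$ one can compute a finite dimensional graded $1$-IG algebra $A$ with $A_0=\Bbbk$ and $\stabCM A\simeq\per\Gamma$. The construction commutes with field extensions.
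\end{proposition}

\begin{proof}
For $c\in\ZZ$, replace $\Gamma$ by the dg endomorphism algebra of $\bigoplus_i\varepsilon_i\Gamma[-2ci]$. This does not change $\per\Gamma$, and it raises the degrees in $\varepsilon_i\Gamma\varepsilon_j$ by $2c(i-j)$. So we may assume that $J$ lies in positive degrees.

Let $B\to\Gamma$ be the bar-cobar resolution over $\Bbbk$. It is a quasi-isomorphism, and $B$ is the tensor algebra over $\Bbbk$ of $\bigoplus_{s\geq1}(J[1])^{\otimes_\Bbbk s}[-1]$. This bimodule is finite dimensional, because $J^{\otimes_\Bbbk n}=0$. Thus $B$ is the path algebra of a finite acyclic quiver whose arrows have positive degrees. In particular, its underlying algebra is hereditary. Put
\[
A=B\langle\delta\rangle\big/\big(\delta^2,\ \delta b-(-1)^{|b|}b\delta-db\big),\qquad\deg\delta=1,
\]
where $b$ runs over the homogeneous elements of $B$. Then $A=B\oplus\delta B=B\oplus B\delta$ and $A_0=\Bbbk$. The rule $z\delta=(-1)^{|z|+1}dz$ identifies graded $A$-modules with dg $B$-modules.

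Define $\tau\colon A\to B$ by $\tau(b+\delta b')=b'$. The map $a\mapsto\tau(a\,-)$ is an isomorphism $A\cong\Hom_B(A,B)$ of $A$-modules. Hence $\Ext^i_A(Z,A)\cong\Ext^i_B(Z,B)$ for every $A$-module $Z$, and the same holds for left modules. It follows that $A$ is $1$-IG, and that $Z$ is Cohen-Macaulay if and only if it is projective over the underlying algebra of $B$.

A morphism $Z\to Z'$ of Cohen-Macaulay modules factors through a projective module if and only if it factors through $Z'\otimes_BA\to Z'$, that is, if and only if it is null-homotopic. Exact sequences of Cohen-Macaulay modules split as sequences of graded $B$-modules. Thus $\stabCM A$ is a full triangulated subcategory of the homotopy category of dg $B$-modules.

Write a Cohen-Macaulay module as $\bigoplus_iZ_i\otimes_K\varepsilon_iB$, with graded vector spaces $Z_i$. The partial sums over $i\geq j$ are dg submodules. Their successive quotients are tensor products of finite dimensional complexes with the modules $\varepsilon_jB$. So the module is K-projective and perfect, and $\stabCM A$ embeds in $\per B$. The image contains $B$ and is idempotent complete, since $\stabCM A$ is Krull-Schmidt. Hence it is all of $\per B\simeq\per\Gamma$.
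\end{proof}

\subsection{Bundles on two surfaces}
For a vector bundle $E$ of rank $r$ on $\PP^1\times\PP^1$, define $\mu(E)=(\mu_1,\mu_2)\in\QQ^2$ and $\Delta(E)\in\QQ$ by
\[
\operatorname{ch}E=r\exp(\mu)\,(1-\Delta\cdot[\mathrm{pt}]),
\]
where $\mu(\cO(a,b))=(a,b)$. Both $\mu$ and $\Delta$ are additive under tensor products, and $\Delta(E^\vee)=\Delta(E)$. The Riemann-Roch theorem reads
\begin{equation}\label{RR}
\chi(E)=r\big((\mu_1+1)(\mu_2+1)-\Delta\big).
\end{equation}
If $E$ is exceptional, then $\chi(E^\vee\otimes E)=1$, and so
\begin{equation}\label{Delta}
\Delta(E)=\tfrac12(1-r^{-2}).
\end{equation}

\begin{theorem}[{\cite[Theorem 5.2]{KO}}]\label{KO}
A vector bundle $E$ with $\Ext^1(E,E)=0$ on a complex del Pezzo surface is a direct sum of exceptional bundles.
\end{theorem}

Next, let $C$ be the elliptic curve $y^2=x^3+1$, with origin $o$. Let $\xi\colon C\to\PP^1$ be the $x$-coordinate, and put $h=\xi^*\cO(1)=\cO(2o)$. On $C\times C$, let $\cH_1,\cH_2,\cH_3$ be the pullbacks of $h$ along the maps $z_1$, $z_2$, $z_1+z_2$. Let $\cP$ be the pullback along $z_2$ of $\cO(z_0-o)$, where $z_0=(0,1)$. For $n\in\ZZ^3$ put
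\[
\cH^n=\cH_1^{n_1}\otimes\cH_2^{n_2}\otimes\cH_3^{n_3},\qquad Q_n(s,t)=n_1s^2+n_2t^2+n_3(s+t)^2.
\]

\begin{lemma}\label{abelian}
The line bundle $\cP\otimes\cH^n$ has Euler characteristic $4\det Q_n$. Moreover:
\begin{enumerate}[\rm(1)]
\item If $Q_n$ is positive definite, then it has cohomology only in degree $0$.
\item If $Q_n$ is indefinite, then it has cohomology only in degree $1$.
\item If $Q_n=c(s-xt)^2$ with $c,x\in\ZZ$, then it has no cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard facts from \cite{Mumford}. We have $\cH_i\cdot\cH_i=0$ and $\cH_i\cdot\cH_j=4$ for $i\neq j$. So the self-intersection of the bundle is $8(n_1n_2+n_1n_3+n_2n_3)=8\det Q_n$, which is twice its Euler characteristic.

In case (1) the self-intersection is positive, and so is the degree $2Q_n(1,0)$ on $C\times\{o\}$. Hence the bundle is ample. In case (2) the self-intersection is negative. Effective divisors on an abelian surface are nef, so neither the bundle nor its inverse has a section.

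In case (3) we have $n=c\,(1+x,\,x^2+x,\,-x)$. As $h$ is symmetric, the theorem of the cube shows that $\cH^n$ is the pullback of $h^c$ along $z_1-xz_2$. The map $(z_1-xz_2,z_2)$ is an automorphism of $C\times C$, and $\cO(z_0-o)$ has no cohomology. Now apply the K\"unneth formula.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

We keep the notation \eqref{def-Gamma}, and put
\[
\Gamma=\Gamma(\Lambda,\Phi),\qquad\mathscr G=\Db(\fmod\Lambda),\qquad\mathscr T=\per\Gamma,\qquad\sigma=D\Lambda,\qquad\nu=D\Gamma.
\]
In this section, juxtaposition denotes the derived tensor product over $\Lambda$ or $\Gamma$. For $T\in\mathscr G$ and a complex $W$ of finite dimensional bimodules, perfectness of $T$ gives
\begin{equation}\label{dual}
D\RHom(T,TW)\cong\RHom\big(T,T(DW)\big).
\end{equation}
Hence $T$ is $\Phi$-tilting if and only if $\thick T=\mathscr G$ and $\RHom(T,TN)$ is concentrated in degree $0$.

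\subsection{Some bimodules}
Let $e_0,e_1$ be the diagonal idempotents of $\Gamma$, so that $e_1\Gamma e_0=M$ and $e_0\Gamma e_1=0$. Define $\Lambda$-$\Gamma$-bimodules $P_i,S$ and $\Gamma$-$\Lambda$-bimodules $F_i,G$ by
\[
P_i=e_i\Gamma,\qquad S=P_1/M,\qquad F_i=\Gamma e_i,\qquad G=F_0/M.
\]
Each of $P_0,S,F_1,G$ is just $\Lambda$, supported at one idempotent. The matrix form of $\Gamma$ and of its dual gives isomorphisms
\[
P_1\nu\cong\sigma S,\qquad \nu F_0\cong G\sigma,
\]
and short exact sequences of dg bimodules
\begin{gather}
0\to MP_0\to P_1\to S\to0,\label{s1}\\
0\to\sigma P_0\to P_0\nu\to(DM)S\to0,\label{s2}\\
0\to F_1M\to F_0\to G\to0,\label{s3}\\
0\to F_1P_1\to\Gamma\to GP_0\to0.\label{s4}
\end{gather}
Tensoring \eqref{s1} with $\nu$, we obtain a triangle
\begin{equation}\label{s5}
\sigma S\to S\nu\to M[1]P_0\nu\to\sigma S[1].
\end{equation}
By \eqref{s1} and $\gldim\Lambda<\infty$, every finite dimensional dg $\Gamma$-module is perfect. So $\nu$ acts on $\mathscr T$ as the Serre functor.

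\begin{lemma}\label{summand}
For every $k\geq0$, the bimodule $\Lambda$ is a direct summand of $P_0\nu^kG$ in the derived category of $\Lambda$-bimodules.
\end{lemma}

\begin{proof}
We introduce an auxiliary grading on $\Gamma$, called the weight. The summand $\Lambda[-1]$ of $M$ has weight $1$, the summand $D\Lambda$ of $N$ has weight $-1$, and everything else has weight $0$. Duality negates weights. Then both $M[1]$ and $DM$ have weights at most $1$, and their weight $1$ parts are $\Lambda$. All the bimodules and triangles above are weight graded.

Put $U_k=P_0\nu^kG$ and $V_k=S\nu^kG$. We have $U_0=\Lambda$ and $P_1G=0$, so $V_0=M[1]$ by \eqref{s1}. From \eqref{s2} and \eqref{s5} we obtain triangles
\[
\sigma U_k\to U_{k+1}\to(DM)V_k\to,\qquad\sigma V_k\to V_{k+1}\to M[1]U_{k+1}\to.
\]
By induction, $U_k$ has highest weight $2k$, $V_k$ has highest weight $2k+1$, and both highest weight parts are isomorphic to $\Lambda$. A weight component is a direct summand.
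\end{proof}

\subsection{Construction of a tilting object}

\begin{proof}[Proof of the ``if'' part]
Let $T$ be $\Phi$-tilting. We have $\RHom(TP_i,TP_i)=\RHom(T,T)$ for $i=0,1$, and
\[
\RHom(TP_1,TP_0)=0,\qquad\RHom(TP_0,TP_1)=\RHom(T,TM).
\]
The summand $\Lambda[-1]$ of $M$ defines a morphism $TP_0[-1]\to TP_1$. Complete it to a triangle $TP_0[-1]\to TP_1\to E\to TP_0$. Then both $\RHom(TP_1,E)$ and $\RHom(E,TP_0)$ are isomorphic to $\RHom(T,T)$.

The complex $\RHom(E,TP_1)$ is the cocone of the split inclusion $\RHom(T,T)\to\RHom(T,TM[1])$. So it is isomorphic to $\RHom(T,TN)$. All these complexes are concentrated in degree $0$, and hence so is $\RHom(E,E)$. The object $TP_1\oplus E$ generates $TP_0$ and $TP_1$. Therefore it is tilting.
\end{proof}

\subsection{The limit degree}
From now on, $R$ is an arbitrary tilting object of $\mathscr T$. For $Y\in\mathscr T$ put
\[
\deg Y=\sup\{i\mid\Hom(R,Y[i])\neq0\}\in\ZZ\cup\{-\infty\}.
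\]
This function has the following three properties.
\begin{equation}\label{degree}
\begin{gathered}
\deg Y[1]=\deg Y-1,\qquad\deg(Y\oplus Y')=\max(\deg Y,\deg Y'),\\
\deg Y\leq\max(\deg Y',\deg Y'')\quad\text{for a triangle }Y'\to Y\to Y''\to.
\end{gathered}
\end{equation}
By Lemma \ref{silting}(1), $\deg Y\leq0$ if and only if $Y\in\susp R$. Since $R$ has no negative self-extensions, Serre duality gives $\deg R\nu\leq0$. It follows that $\deg Y\nu\leq\deg Y$ for all $Y$. So for $Z\in\mathscr G$ we can define the decreasing limits
\[
\varphi(Z)=\lim_{a\to\infty}\deg(ZP_0\nu^a),\qquad\psi(Z)=\lim_{a\to\infty}\deg(ZS\nu^a)
\]
in $\ZZ\cup\{-\infty\}$. These functions also have the properties \eqref{degree}.

\begin{lemma}\label{limit}
For all $Z\in\mathscr G$ we have $\varphi(Z)=\psi(Z)$ and $\varphi(ZN)\leq\varphi(Z)$. In particular, $\varphi(Z\sigma)\leq\varphi(Z)$.
\end{lemma}

\begin{proof}
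The bimodule $\Lambda$ is a summand of $M[1]$, and $N\cong DN$ is a summand of $DM$. Tensor \eqref{s5} and \eqref{s2} with $Z$ on the left and $\nu^a$ on the right, and let $a\to\infty$. We obtain
\begin{align}
\varphi(Z)&\leq\max\big(\psi(Z),\,\psi(Z\sigma)-1\big),\label{i1}\\
\psi(ZN)&\leq\max\big(\varphi(Z),\,\varphi(Z\sigma)-1\big).\label{i2}
\end{align}
Choose $c$ with $Z\in\susp(\Lambda[-c])$. As $\sigma$ is concentrated in degree $0$, all the objects $Z\sigma^k$ lie in $\susp(\Lambda[-c])$. Hence
\[
m=\sup_{k\geq0}\ \max\big(\varphi(Z\sigma^k),\psi(Z\sigma^k)\big)<\infty.
\]
We claim that $\varphi(Z)=\psi(Z)=m$. This is clear if $m=-\infty$. Otherwise, let $k$ be the least index at which the supremum is attained. Applying \eqref{i1} to $Z\sigma^k$ gives $\psi(Z\sigma^k)=m$. Suppose that $k\geq1$. Since $\sigma$ is a summand of $N$, applying \eqref{i2} to $Z\sigma^{k-1}$ gives
\[
m=\psi(Z\sigma^k)\leq\max\big(\varphi(Z\sigma^{k-1}),m-1\big)=m-1,
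\]
a contradiction. So $k=0$ and $\psi(Z)=m$. Since $\Lambda$ is a summand of $N$, \eqref{i2} now gives $\varphi(Z)=m$. This proves the claim for every $Z$.

Finally, \eqref{i2} gives $\varphi(ZN)=\psi(ZN)\leq m=\varphi(Z)$.
\end{proof}

Put $\cU=\{Z\in\mathscr G\mid\varphi(Z)\leq0\}$. This subcategory is closed under $[1]$, extensions and direct summands, and by Lemma \ref{limit} also under $Z\mapsto ZN$.

\begin{lemma}\label{generator}
Put $X_b=R\nu^bG\in\mathscr G$. Then $\cU=\susp X_b$ for all sufficiently large $b$.
\end{lemma}

\begin{proof}
Let $Z\in\cU$ and $b\geq0$. Then $ZP_0\nu^a\in\susp R$ for some $a$. Applying $\nu^bG$, we find that $ZP_0\nu^{a+b}G\in\susp X_b$. By Lemma \ref{summand}, $Z\in\susp X_b$.

It remains to show that $X_b\in\cU$ for $b\gg0$. Put $Y_b=R\nu^bF_1$, and write $x_b=\varphi(X_b)$ and $y_b=\varphi(Y_b)$. For $a,b\geq1$, the sequences \eqref{s3} and \eqref{s4} give triangles
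\[
X_b\to Y_bM[1]\to X_{b-1}\sigma[1]\to,\qquad
R\nu^{a+b}\to X_bP_0\nu^a\to Y_b\sigma S\nu^{a-1}[1]\to.
\]
Here $Y_b$ is a summand of $Y_bM[1]$, and $\deg R\nu^{a+b}\leq0$. Letting $a\to\infty$ and using Lemma \ref{limit}, we get
\[
y_b\leq\max(x_b,\,x_{b-1}-1),\qquad x_b\leq\max(0,\,y_b-1).
\]
Together these imply $x_b\leq\max(0,x_{b-1}-2)$. Since $x_0<\infty$, we have $x_b\leq0$ for $b\gg0$.
\end{proof}

\begin{lemma}\label{finite}
The subcategory $\cU$ is covariantly finite in $\mathscr G$.
\end{lemma}

\begin{proof}
Fix $b$ with $\cU=\susp X_b$, and then fix $a$ with $X_bP_0\nu^a\in\susp R$. Consider the functors
\[
I\colon\mathscr G\to\mathscr T,\ Z\mapsto ZP_0\nu^a,\qquad J\colon\mathscr T\to\mathscr G,\ Y\mapsto Y\nu^bG.
\]
They satisfy $I(\cU)\subset\susp R$ and $J(\susp R)\subset\cU$. By Lemma \ref{summand}, there are natural transformations $\iota\colon\mathrm{id}\to JI$ and $\rho\colon JI\to\mathrm{id}$ with $\rho\iota=1$.

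Let $Z\in\mathscr G$. By Lemma \ref{silting}(1), there is a left $(\susp R)$-approximation $u\colon IZ\to Y$. Given $g\colon Z\to Z'$ with $Z'\in\cU$, we can write $I(g)=vu$. Then
\[
g=\rho_{Z'}\circ JI(g)\circ\iota_Z=\rho_{Z'}\circ J(v)\circ J(u)\circ\iota_Z.
\]
Thus $J(u)\circ\iota_Z\colon Z\to JY$ is a left $\cU$-approximation.
\end{proof}

\begin{proof}[Proof of the ``only if'' part]
Every object of $\mathscr G$ has a shift in $\cU=\susp X_b$, so $\thick X_b=\mathscr G$. By Lemmas \ref{finite} and \ref{silting}(2), $\cU=\susp T$ for a silting object $T$. Since $TN\in\cU$, we have $\Hom(T,TN[i])=0$ for $i>0$. By \eqref{dual} and $DN\cong N$, the same holds for $i<0$. Hence $T$ is $\Phi$-tilting.
\end{proof}

\begin{example}
Take $\Lambda=K$ and $\Phi=K[1]$, for which no $\Phi$-tilting object exists. Then $M$ has a basis in degrees $-1,0,0,1,1$. Let $Q$ be the quiver with two vertices and five parallel arrows, of degrees $1,2,2,3,3$. Proposition \ref{realize} gives the $14$-dimensional $1$-IG algebra
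\[
A=KQ\langle\delta\rangle\big/\big(\delta^2,\ \delta b-(-1)^{|b|}b\delta\big),\qquad\deg\delta=1.
\]
It has $A_0=K\times K$, and $\stabCM A$ has no tilting object.
\end{example}

\section{Application to Diophantine equations}

Put $X=\PP^1\times\PP^1$. For $k\in\ZZ^2$ we have the tilting bundle
\[
L_k=\bigoplus_{\epsilon\in\{0,1\}^2}\cO(k+\epsilon).
\]
The algebra $\Lambda_X=\End(L_0)$ is the tensor square of the Kronecker algebra. We identify $\Db(\coh X)$ with $\Db(\fmod\Lambda_X)$. A tilting bundle $T$ is called \emph{standard} if $\add T=\add L_k$ for some $k$.

\subsection{Systems of tests}

\begin{definition}
A \emph{test} is a quadruple $\tau=(Y,p,q,\cF)$ defined over $\QQ$. Here $Y$ is a smooth projective variety, $p,q\colon Y\to X$ are morphisms, and $\cF\in\Db(\coh Y)$. A pair $(T,T')$ of objects of $\Db(\coh X)$ \emph{passes} $\tau$ if
\[
\rH^i(Y,\,p^*T\otimes q^*T'^\vee\otimes\cF)=0\qquad\text{for all }i\neq0.
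\]
A \emph{system of tests} consists of a finite set $V$ and a finite list of triples $(\tau,v,w)$, where $\tau$ is a test and $v,w\in V$. A \emph{solution} over $K$ is a family $(T_v)_{v\in V}$ of tilting objects of $\Db(\coh X_K)$ such that $(T_v,T_w)$ passes $\tau$ for each triple in the list.
\end{definition}

The functor $q_*(p^*(-)\otimes\cF)$ is a Fourier-Mukai functor. So it corresponds to $-\lotimes_{\Lambda_X}\Phi_\tau$, where $\Phi_\tau$ is a bounded complex of finite dimensional bimodules representing
\begin{equation}\label{kernel}
\mathbb{R}\Gamma(Y,\,p^*L_0\otimes q^*L_0^\vee\otimes\cF).
\end{equation}
Given a system of tests, put $\Lambda=\prod_{v\in V}\Lambda_X$ and $\Phi=\bigoplus_{(\tau,v,w)}\Phi_\tau$. On the summand indexed by $(\tau,v,w)$, the algebra $\Lambda$ acts through its factor $v$ on the left and its factor $w$ on the right. By adjunction,
\begin{equation}\label{translate}
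\text{the solutions of the system are exactly the $\Phi$-tilting objects.}
\end{equation}

In the next two subsections we study five kinds of tests. The converse statements in the lemmas are over $\CC$. That a given pair $(L_k,L_{k'})$ passes a test does not depend on the field of characteristic zero.

\subsection{Forcing standard tilting bundles}
Fix a rational point $x_0\in X$, and define
\[
\mathsf B=\big(X,\mathrm{id},\mathrm{id},\cO(-2,0)[1]\oplus\cO(0,-2)[1]\big),\qquad
\mathsf P=(\operatorname{Spec}\QQ,x_0,x_0,\cO).
\]
If $E$ and $E'$ are nonzero vector bundles, then $(E[s],E'[s'])$ passes $\mathsf P$ if and only if $s=s'$.

A vector bundle on $X$ has \emph{type} $k\in\ZZ^2$ if it satisfies the following condition. On every line $\PP^1\times\{y\}$, the degrees of its line bundle summands are $k_1$ and $k_1+1$, and both occur. On every line $\{x\}\times\PP^1$, the same holds with $k_2$ in place of $k_1$. For example, $L_k$ has type $k$.

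\begin{lemma}\label{testB}
The pair $(L_k,L_k)$ passes $\mathsf B$. Conversely, if $T$ is a tilting object and $(T,T)$ passes $\mathsf B$, then $T$ is a shift of a vector bundle of some type $k$.
\end{lemma}

\begin{proof}
The summands of $L_k\otimes L_k^\vee$ are the bundles $\cO(\delta)$ with $\delta\in\{-1,0,1\}^2$. This gives the first assertion.

For the converse, let $\mathcal C$ be the class of objects $\cF$ such that $-\otimes\cF$ preserves $\susp T$. It is closed under extensions, direct summands and tensor products. By Lemma \ref{silting}(1), it contains $\cO$, $\cO(-2,0)[1]$ and $\cO(0,-2)[1]$. If $\ell,\ell'$ are distinct lines in the same ruling, then $\cO_\ell\oplus\cO_{\ell'}$ is an extension of one of the last two objects by $\cO$. So $\mathcal C$ contains $\cO_\ell$ for every line $\ell$. Taking tensor products, it contains $\cO_x$ for every closed point $x$.

Hence the derived fibre $T|_x$ has no positive self-extensions, which means that it is concentrated in one degree. As $X$ is connected, $T$ is a shift of a vector bundle $E$. We also have $\Ext^1(E|_\ell,E|_\ell)=0$, so the degrees of the summands of $E|_\ell$ differ by at most one. Two different degrees occur, because $E|_\ell$ generates $\Db(\coh\ell)$. The smaller one is the integer part of the slope of $E|_\ell$, so it depends only on the ruling.
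\end{proof}

For $\alpha\in\ZZ_{\geq0}^2$, let $p_\alpha\colon\PP^1\to X$ be the map $z\mapsto(z^{\alpha_1},z^{\alpha_2})$, and put $|\alpha|=\alpha_1+\alpha_2$. For $\alpha,\beta\in\ZZ_{\geq0}^2$ and $c\in\ZZ$, define
\[
\mathsf L(\alpha,\beta,c)=\big(\PP^1,p_\alpha,p_\beta,\ \cO(|\beta|-1-c)\oplus\cO(-|\alpha|-1-c)[1]\big).
\]

\begin{lemma}\label{testL}
Let $T,T'$ be tilting bundles of types $k,k'$. Assume that both are standard, or that $\alpha_1\alpha_2=\beta_1\beta_2=0$. Then $(T,T')$ passes $\mathsf L(\alpha,\beta,c)$ if and only if $\alpha\cdot k-\beta\cdot k'=c$.
\end{lemma}

\begin{proof}
Put $\lambda=\alpha\cdot k-\beta\cdot k'$. Under either assumption, the least and greatest degrees of the summands of $p_\alpha^*T\otimes p_\beta^*T'^\vee$ are $\lambda-|\beta|$ and $\lambda+|\alpha|$. So the first summand of the test requires $\lambda\geq c$, and the second requires $\lambda\leq c$.
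\end{proof}

Let $\theta\colon X\to X$ be the map $(z_1,z_2)\mapsto(z_1^{10},z_2^{10})$, and define
\[
\mathsf S=\big(X,\theta,\mathrm{id},\ \cO\oplus\cO(-11,-11)[2]\big).
\]

\begin{lemma}\label{testS}
The pair $(L_k,L_{10k})$ passes $\mathsf S$. Conversely, if $T,T'$ are tilting bundles of types $k,10k$ and $(T,T')$ passes $\mathsf S$, then $T$ is standard.
\end{lemma}

\begin{proof}
After twisting, we may assume that $k=0$. The summands of $\theta^*L_0\otimes L_0^\vee$ have both degrees in $\{-1,0,9,10\}$. This gives the first assertion.

For the converse, let $E$ and $E'$ be indecomposable summands of $T$ and $T'$. By Theorem \ref{KO} they are exceptional. Their slopes $\mu$ and $\mu'$ lie in $[0,1]^2$, and $\Delta(E')\geq0$ by \eqref{Delta}. The test shows that $\theta^*E\otimes E'^\vee$ and its twist by $\cO(-11,-11)$ both have non-negative Euler characteristic. Since $\Delta(\theta^*E)=100\Delta(E)$, formula \eqref{RR} gives
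\begin{align*}
100\Delta(E)&\leq\prod_{j=1}^2(10\mu_j+1-\mu_j')\leq\prod_{j=1}^2(10\mu_j+1),\\
100\Delta(E)&\leq\prod_{j=1}^2\big(10(1-\mu_j)+\mu_j'\big)\leq\prod_{j=1}^2\big(10(1-\mu_j)+1\big).
\end{align*}
One of $\mu_1+\mu_2$ and $(1-\mu_1)+(1-\mu_2)$ is at most $1$. So one of the right-hand sides is at most $36$. Hence $\Delta(E)\leq 9/25<3/8$, and $E$ has rank one by \eqref{Delta}.

Thus all indecomposable summands of $T$ belong to $\add L_0$. Their classes generate $K_0(X)\cong\ZZ^4$, so all four line bundles occur.
\end{proof}

\subsection{A quadratic test}
We use the notation of Lemma \ref{abelian}. Define $p,q\colon C\times C\to X$ by
\[
p(z_1,z_2)=(\xi(z_1),\xi(z_2)),\qquad q(z_1,z_2)=(\xi(z_1+z_2),1),
\]
and put
\[
\mathsf Q=\big(C\times C,p,q,\ (\cP\otimes\cH_3)\oplus(\cP\otimes\cH_1^{-1}\otimes\cH_2^{-1})[1]\big).
\]

\begin{lemma}\label{testQ}
Let $k,l\in\ZZ^2$ satisfy $k_1-l_1=3$. Then $(L_k,L_l)$ passes $\mathsf Q$ if and only if $3(k_2-l_1)=l_1^2$.
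\end{lemma}

\begin{proof}
Put $n=(k_1,k_2,-l_1)$, so that
\[
Q_n=3s^2-2l_1st+(k_2-l_1)t^2,\qquad\det Q_n=3(k_2-l_1)-l_1^2.
\]
The pair passes the test if and only if, for all $\epsilon\in\{0,1\}^3$, the bundle $\cP\otimes\cH^{n+\epsilon}$ has cohomology only in degree $0$ and $\cP\otimes\cH^{n-\epsilon}$ has cohomology only in degree $1$. Taking $\epsilon=0$, we see that this forces $\chi(\cP\otimes\cH^n)=0$, that is, $\det Q_n=0$.

Conversely, suppose that $\det Q_n=0$. Then $l_1=3x$ for an integer $x$, and $Q_n=3(s-xt)^2$. The form $Q_\epsilon$ is positive semidefinite, and $Q_\epsilon(1,0)\leq2$. If $Q_\epsilon(x,1)=0$, then $Q_\epsilon$ is an integer multiple of $(s-xt)^2$. In this case neither bundle has cohomology, by Lemma \ref{abelian}(3).

If $Q_\epsilon(x,1)>0$, then $Q_{n+\epsilon}$ is positive definite. The form $Q_{n-\epsilon}$ is positive at $(1,0)$ and negative at $(x,1)$, so it is indefinite. Now apply Lemma \ref{abelian}(1) and (2).
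\end{proof}

\subsection{Proofs of Theorems \ref{dioph} and \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{dioph}]
The proof has four steps.

\smallskip
(Step 1) We replace the equation $f=0$ by a finite system $\Sigma$ in integer variables $x_1,\dots,x_n$, which is solvable if and only if $f$ has an integer zero. Each condition in $\Sigma$ has one of the forms
\begin{enumerate}[(i)]
\item $x_a=1$;
\item $x_a+x_b=x_c$;
\item $x_a-x_c=3$ and $3(x_b-x_c)=x_c^2$.
\end{enumerate}
To obtain $\Sigma$, introduce a variable for each intermediate value in the computation of $f$. Products are reduced to squares by $2uv=(u+v)^2-u^2-v^2$. A relation $y=u^2$ is expressed by (iii), together with the linear relations $x_c=3u$ and $x_b=3u+3y$.

\smallskip
(Step 2) We define a system of tests. The set $V$ consists of the pairs $v=(a,b)$ with $1\leq a,b\leq n$, and a second copy $v'$ of each pair. Write $\eta_1=(1,0)$ and $\eta_2=(0,1)$. We impose the following tests.
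\begin{enumerate}[(a)]
\item $\mathsf B$ on $(u,u)$ and $\mathsf P$ on $(u,w)$, for all $u,w\in V$.
\item $\mathsf L(10\eta_1,\eta_1,0)$, $\mathsf L(10\eta_2,\eta_2,0)$ and $\mathsf S$ on $(v,v')$, for each pair $v$.
\item $\mathsf L(\eta_1,\eta_1,0)$ on $((a,b),(a,a))$ and $\mathsf L(\eta_2,\eta_1,0)$ on $((a,b),(b,b))$, for all $a,b$.
\item For a condition (i): $\mathsf L(\eta_1,0,1)$ on $((a,a),(a,a))$.
\item For a condition (ii): $\mathsf L(\eta_1+\eta_2,\eta_1,0)$ on $((a,b),(c,c))$.
\item For a condition (iii): $\mathsf L(\eta_1,\eta_1,3)$ and $\mathsf Q$ on $((a,b),(c,c))$.
\end{enumerate}
Let $(\Lambda,\Phi)$ be the associated pair. The tests $\tau$ used here come from a fixed finite list, which does not depend on $f$. We choose the finitely many complexes $\Phi_\tau$ over $\QQ$ once and for all. Then $(\Lambda,\Phi)$ is computable from $f$.

\smallskip
(Step 3) Suppose that $(x_1,\dots,x_n)$ solves $\Sigma$. For $v=(a,b)$, put
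\[
T_v=L_{(x_a,x_b)},\qquad T_{v'}=L_{(10x_a,10x_b)}.
\]
By Lemmas \ref{testB}--\ref{testQ}, this family solves the system of tests over every field of characteristic zero.

\smallskip
(Step 4) Conversely, suppose that the system has a solution $(T_u)$ over $K$. The objects $T_u$ are defined over a finitely generated subfield of $K$. After enlarging this subfield, they are generators over it. Embedding it in $\CC$, we may assume that $K=\CC$.

By (a) and Lemma \ref{testB}, after a common shift each $T_u$ is a tilting bundle of some type $k(u)$. By (b) and Lemma \ref{testL}, we have $k(v')=10k(v)$. So $T_v$ is standard for each pair $v$, by Lemma \ref{testS}. Let $x_a$ be the first coordinate of $k(a,a)$. Then (c) gives $k(a,b)=(x_a,x_b)$. By (d), (e), (f) and Lemmas \ref{testL} and \ref{testQ}, the integers $x_1,\dots,x_n$ solve $\Sigma$.

The theorem now follows from \eqref{translate}.
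\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Lambda,\Phi)$ be given by Theorem \ref{dioph}. The algebra $\Lambda$ is directed, and hence so is $\Gamma(\Lambda,\Phi)$. Let $A_f$ be the algebra obtained from $\Gamma(\Lambda,\Phi)$ by Proposition \ref{realize}. Then (1) holds. The category $\stabCM A$ has a full exceptional collection, and a direct sum of suitable shifts of its members is a silting object. This proves (2). Assertion (3) follows from Theorems \ref{criterion} and \ref{dioph}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By \cite{Mat}, there is a polynomial $f(t_0,t_1,\dots,t_r)$ such that the set of $c\geq1$ for which $f(c,t_1,\dots,t_r)$ has an integer zero is not recursive. Form the system of tests for $f$, with $x_1$ standing for $t_0$. Add the test $\mathsf L(\eta_1,0,c)$ on $((1,1),(1,1))$, which imposes $x_1=c$.

For this test, each of the two summands of \eqref{kernel} is a shift of the first cohomology of an explicit sum of line bundles on $\PP^1$. So the bimodule complex is computable from $c$. We obtain a computable sequence of $1$-IG algebras $A^{(c)}$, each with $16n^2$ simple modules, where $n$ does not depend on $c$. The category $\stabCM A^{(c)}$ has a tilting object if and only if $c$ belongs to the non-recursive set.

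(2) A directed dg algebra is smooth, because its bar resolution over $\Bbbk$ is finite. It can be made non-positively graded by the regrading in the proof of Proposition \ref{realize}. By \cite{Keller}, it is derived equivalent to an ordinary algebra if and only if its perfect derived category has a tilting object. Now apply Theorems \ref{criterion} and \ref{dioph}, together with \cite{Mat}.

(3) By \cite{Mat}, there is a polynomial $f$ which, provably in ZFC, has an integer zero if and only if ZFC is inconsistent. Apply Theorem \ref{main} and G\"odel's second incompleteness theorem.
\end{proof}

\end{document}
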